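# Complete Learning without Experimentation: Greedy Pricing of Two or More Products

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller who always charges the prices that look best may never collect the data that would prove them wrong. With one product and an unknown linear demand curve, this happens almost surely. We show that the conclusion reverses with two or more products. In a Gaussian linear demand system with unknown intercepts and unknown own- and cross-price effects, greedy least-squares pricing cannot settle at an incorrect interior optimum. For almost every demand system, a limiting estimate with a strictly concave profit function and an interior optimal price is almost surely the true parameter. No price experiments, covariates or inventory constraints are needed. Learning is nevertheless slow: cumulative regret is $o(T)$, but it exceeds $T^{1-\varepsilon}$ infinitely often for every $\varepsilon>0$.

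**Keywords:** dynamic pricing, incomplete learning, certainty equivalence, least squares, Bayesian learning.

## 1 Introduction

A retailer that reprices its catalogue every week learns about demand from the prices it has charged. The simplest way to proceed is to fit a demand model by least squares, charge the prices that maximize fitted profit, and repeat. This rule is called greedy, myopic or certainty-equivalent pricing.

Sampling noise keeps the estimates moving, and with them the prices, which helps to identify demand. But revisions shrink as data accumulate, so prices may freeze before the price effects are known. Which tendency prevails?

We study this question for a seller of $d$ products facing a linear demand system with Gaussian shocks. All $d(d+1)$ coefficients are unknown, and the seller's own prices are the only regressors.

For one product the answer is known. Incomplete learning goes back to Rothschild (1974) and, in regression models, to Kiefer and Nyarko (1989). Lai and Robbins (1982) showed that the least-squares control rule of Anderson and Taylor (1976) can stick at a bound on the action, and den Boer and Zwart (2014) proved the analogous result for pricing. See also Keskin and Zeevi (2014, 2018). The closest work is that of Kaji, Kandori and Yamamoto (2026a,b), who show that the failure needs no bound. With a scalar action and a scalar outcome, smooth rules and discounted optimal policies almost surely fail to learn at regular parameters. In particular, a one-product seller almost surely ends with the wrong slope.

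For several products, the literature has responded to the one-product failure by forcing prices to vary (den Boer, 2014; Keskin and Zeevi, 2014). To our knowledge, it has remained open whether the greedy rule itself can converge to an incorrect interior price. One would expect matters to get worse, since there are more coefficients to learn and more directions in which prices must move.

We prove the opposite. For every $d\ge2$, an incorrect interior limit has probability zero (Theorem 3). We also determine the growth exponent of regret. Regret is sublinear, but it is not $O(T^{1-\varepsilon})$ for any $\varepsilon>0$ (Theorem 4). Forced variation is therefore needed for speed, but not for escaping incorrect interior prices.

Each observation revises both the estimated level of demand and the estimated slopes. With one product, the effects of the two revisions on the price can cancel. With several products, the level revision moves prices in all directions, while the slope revision moves them along a single line, and the cancellation fails. A local-time argument turns this into a proof, except at one family of limits (Theorem 1). We exclude that family by comparison with a Brownian motion in two or more dimensions, which does not hit points (Theorem 2). The lower bound on regret adapts the multiplicative contraction of Kaji, Kandori and Yamamoto (2026a) to vector prices and a long but finite horizon.

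Earlier positive results for greedy rules draw variation from covariates (Qiang and Bayati, 2016; Bastani, Bayati and Khosravi, 2021) or from inventories (den Boer and Zwart, 2015). In finite structured bandits, Slivkins, Xu and Zuo (2025) show that greedy play succeeds exactly when the reward of a suboptimal action reveals it to be suboptimal. Our model has none of these features, and it has a continuum of self-confirming incorrect prices.

The results assume Gaussian shocks and hold for Lebesgue-almost every demand system. They concern interior limits and do not exclude sticking at a price bound. Section 5 shows that this risk is exponentially small under a precise initial estimate with an interior optimum, and that finitely many test prices remove it.

Section 2 sets out the model. Section 3 describes and then excludes the possible limits of incomplete learning. Section 4 states the main results, and Section 5 applies them to two pricing rules. The proofs are in the appendices.

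## 2 Model

At date $t=0,1,\dots$, the seller chooses a price vector $x_t$ in a compact set $\mathcal X\subset\mathbb R^d$. Prices are measured net of known constant marginal costs. The seller then observes the demands
$$q_{t+1}=a^*+B^*x_t+\varepsilon_{t+1},\qquad \varepsilon_t\overset{\text{iid}}{\sim}N(0,I_d).$$
The $d\times(d+1)$ matrix $\vartheta=(a^*,B^*)$ is unknown. A general noise covariance $\Omega\succ0$ reduces to this case through $(x,q)\mapsto(\Omega^{1/2}x,\Omega^{-1/2}q)$. This map preserves profit and commutes with least squares, so the seller need not know $\Omega$.

### 2.1 Posterior beliefs

Write $z_t=(1,x_t)$. Starting from $\theta_0$ and $\Sigma_0\succ0$, the seller computes the recursive least-squares estimate $\theta_t=(a_t,B_t)$:
$$s_t=z_t^\top\Sigma_tz_t,\qquad g_t=\frac{\Sigma_tz_t}{\sqrt{1+s_t}},\qquad Z_{t+1}=\frac{q_{t+1}-\theta_tz_t}{\sqrt{1+s_t}},$$
$$\theta_{t+1}=\theta_t+Z_{t+1}g_t^\top,\qquad \Sigma_{t+1}=\Sigma_t-g_tg_t^\top .\tag{1}$$
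A *policy* makes $x_t$ measurable with respect to $\mathcal F_t=\sigma(q_1,\dots,q_t)$.

We use the Bayesian embedding of Sternby (1977) and Kumar (1990). Under the law $P$, the rows of $\vartheta$ are independent Gaussian vectors, independent of the shocks, with means given by $\theta_0$ and covariance $\Sigma_0$. The posterior at date $t$ then has the same form with $(\theta_t,\Sigma_t)$, and $Z_{t+1}$ is standard normal and independent of $\mathcal F_t$. Because the prior has a positive density, a $P$-almost sure statement holds almost surely at Lebesgue-almost every fixed $\vartheta$.

The estimates converge to $\theta_\infty=E[\vartheta\mid\mathcal F_\infty]$, and $\Sigma_t$ decreases to a limit $\Sigma_\infty$. Almost surely, $\vartheta-\theta_\infty$ vanishes on the kernel of $\Sigma_\infty$. Learning is *complete* if $\Sigma_\infty=0$, in which case $\theta_\infty=\vartheta$. Under every policy,
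$$\sum_{i\ge t}|g_i|^2\le\operatorname{tr}\Sigma_t,\qquad L_t:=\sum_{i<t}\log(1+s_i)=\log\frac{\det\Sigma_0}{\det\Sigma_t}\to\infty .\tag{2}$$
The divergence holds because the first diagonal entry of $\Sigma_t^{-1}$ is at least $t$.

### 2.2 Profits and greedy prices

For $\theta=(a,B)$, expected profit is $\pi(x;\theta)=x^\top(a+Bx)$. Put $H(\theta)=-(B+B^\top)$. When $H\succ0$, profit is maximized over $\mathbb R^d$ at the *greedy price*
$$\varphi(\theta)=Ka,\qquad K=H^{-1},$$
and charging $x$ instead loses $\frac12(x-\varphi)^\top H(x-\varphi)$. Regret is
$$R_T=\sum_{t<T}\Big\{\max_{x\in\mathcal X}\pi(x;\vartheta)-\pi(x_t;\vartheta)\Big\}.$$

Versions of the greedy rule differ in what they do when $\varphi(\theta_t)$ is undefined or infeasible. We cover all of them by allowing an arbitrary policy and working on the event
$$\mathcal G=\{H(\theta_\infty)\succ0\ \text{ and }\ x_t=\varphi(\theta_t)\text{ for all large }t\}.$$
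On $\mathcal G$, prices converge to $x_\infty=\varphi(\theta_\infty)$, and $\Sigma_\infty z_\infty=0$ by (2). Moreover $x_\infty\ne0$ almost surely, since otherwise $a^*=a_\infty=0$.

### 2.3 Self-confirming prices

Suppose that $H(\vartheta)\succ0$ and $a^*\neq0$. Let $F(x)=a^*+(B^*+B^{*\top})x$ be the true profit gradient. For $x$ near $\varphi(\vartheta)$, set $B=B^*-xF(x)^\top/|x|^2$ and choose $a$ so that $a+Bx=a^*+B^*x$. Then $x=\varphi(a,B)$, and $(a,B)$ predicts demand at $x$ correctly. Every price near the optimum is thus self-confirming, whatever the number of products.

## 3 Limits of incomplete learning

Call a pair $(\theta,\Sigma)$ *aligned* if, for some $v>0$,
$$\Sigma=v\binom{1}{-h}\binom{1}{-h}^{\!\top},\qquad h=\frac{a}{a\cdot\varphi(\theta)} .$$
At such a belief, demand is known on a hyperplane of prices whose normal is the estimated intercept. The first theorem reduces incomplete learning to this case. The proof is in Appendix A.

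**Theorem 1 (Reduction).** *Almost surely on $\mathcal G$, either $\Sigma_\infty=0$ or $(\theta_\infty,\Sigma_\infty)$ is aligned.*

To see why, let $y$ be the part of the slope gain that lies in the unlearned directions, and let $\mathsf P$ project onto those directions. Up to summable errors and an invertible factor, the increment of $y$ is $(s\mathsf P+yx^\top)Z$. With one product this vanishes at $y=-s/x$. With several, it can vanish only if $\mathsf P$ has rank one and kernel $x^\perp$, which is alignment. Otherwise $|y|$ grows in expectation by a multiple of $s_t$ in each period. This is impossible, because $y$ is bounded and $\sum s_t=\infty$.

With one product, every incomplete limit in $\mathcal G$ is aligned. The next theorem is where the number of products matters. The proof is in Appendix B.

**Theorem 2 (Exclusion).** *If $d\ge2$, the event that $\mathcal G$ occurs and $(\theta_\infty,\Sigma_\infty)$ is aligned has probability zero.*

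The proof follows a vector $X_t\in\mathbb R^d$ that measures the distance from alignment. Its main noise is isotropic and cannot steer it to the origin. The remaining noise could do so, but its total future variance is limited. We show that $X_t$ eventually outgrows this allowance and then stays away from the origin with probability bounded below.

## 4 Implications for greedy pricing

### 4.1 Complete learning

The two theorems give the main result. The proof is in Appendix D.

**Theorem 3 (Complete learning).** *Let $d\ge2$, and fix $\theta_0$, $\Sigma_0\succ0$ and a policy. Almost surely on $\mathcal G$,*
$$\Sigma_t\to0,\qquad\theta_t\to\vartheta,\qquad x_t\to\varphi(\vartheta),\qquad R_T=o(T).$$
*The same holds at Lebesgue-almost every fixed $\vartheta$.*

The seller learns every own- and cross-price effect. This is so even if it starts at an incorrect self-confirming belief held with arbitrarily high finite precision.

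### 4.2 The speed of learning

Theorem 3 cannot be improved by any power of $T$. The proof is in Appendix C.

**Theorem 4 (Slow learning).** *In the setting of Theorem 3, almost surely on $\mathcal G$, for every $\varepsilon>0$,*
$$\limsup_{T\to\infty}T^{\varepsilon}\|\Sigma_T\|=\infty,\qquad\limsup_{T\to\infty}\frac{R_T}{T^{1-\varepsilon}}=\infty .$$

The contraction that traps a one-product seller is still at work. It shrinks every moment of $|y|$ of order below one, which keeps prices nearly frozen for long stretches. It does not shrink the first moment, on which Theorem 1 rests. Policies with forced variation attain regret of order $\sqrt T$ up to logarithms (Keskin and Zeevi, 2014), so their advantage remains large.

## 5 Applications

We now verify $\mathcal G$ for two rules. The proofs are in Appendix D.

Call $\theta$ *regular* if $H(\theta)\succ0$ and $\varphi(\theta)\in\operatorname{int}\mathcal X$. A *myopic* seller maximizes $\pi(\cdot;\theta_t)$ over $\mathcal X$ at every date and never experiments.

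**Corollary 5 (Myopic seller).** *Let $d\ge2$. Almost surely, if the limiting estimate of a myopic seller is regular, it equals $\vartheta$. If every parameter within Frobenius distance $\varrho$ of $\theta_0$ is regular, then*
$$P(\text{complete learning})\ge1-2^{d(d+1)/2}\exp\!\big(-\varrho^2/(4\|\Sigma_0\|)\big).$$

For one product and an interval of positive prices, this probability is zero under every nondegenerate Gaussian prior (Kaji, Kandori and Yamamoto, 2026b, Sections 4.2 and 5). The second product thus changes it from zero to nearly one.

For the second rule, let $\Theta$ be a compact set of regular parameters. The *guarded* rule charges $\varphi(\theta_t)$ when $\theta_t\in\Theta$. Otherwise it charges the next price in a fixed cycle of $d+1$ affinely independent test prices.

**Corollary 6 (Guarded rule).** *Let $d\ge2$. For almost every $\vartheta\in\operatorname{int}\Theta$, the guarded rule almost surely uses test prices only finitely often, and the conclusions of Theorems 3 and 4 hold.*

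Finitely many test prices add only a bounded amount to $\Sigma_t^{-1}$, so the learning comes from the greedy prices.

## 6 Conclusion

Incomplete learning at interior greedy prices is a one-product phenomenon in the Gaussian linear model. With two or more products, estimation noise supplies enough price variation to identify the whole demand system, though not at any polynomial rate. We have not determined the exact subpolynomial rate, or whether the exceptional null set of parameters is empty. Non-Gaussian shocks and forward-looking sellers also remain open.

## Appendix A. Conventions and proof of the reduction theorem

We write $|\cdot|$ for Euclidean and Frobenius norms, $\langle w\rangle=(1+|w|^2)^{1/2}$, and $E_t$ for expectation given $\mathcal F_t$. Within one step we drop the index $t$ and put $Z=Z_{t+1}$, $\xi=x\cdot Z$ and $\delta f=f_{t+1}-f_t$. The lower-right $d\times d$ block of $\Sigma$ is $W$, and $\gamma$ consists of the last $d$ coordinates of $\Sigma z$.

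*Localization.* Fix a date $t_0\geq1$ and a compact set $\mathcal C$ of parameters with $H\succ0$ and $a\ne0$. Let $\tau$ be the first $t\ge t_0$ at which $\theta_t\notin\mathcal C$ or $x_t\ne\varphi(\theta_t)$. Up to a null set, $\mathcal G$ is covered by countably many events $\{\tau=\infty\}$.

Nonlinear functions such as $\varphi$ and $K$ are multiplied by a smooth nonnegative cutoff equal to one near $\mathcal C$. Taylor's formula then applies to every step with $t_0\le t<\tau$, including the last. Constants in $\lesssim$ and $O(\cdot)$, and the constants $c,C>0$, may depend on $d$, $\mathcal X$, $\Sigma_0$ and $\mathcal C$, but not on $t$ or $t_0$.

We use three facts repeatedly. First, differentiating $H\varphi=a$ in the direction $Zg^\top$ gives
$$D\varphi=\frac{K(sZ+\xi\gamma)}{\sqrt{1+s}},\qquad \varphi(\theta_{t+1})-x=D\varphi+O(|g|^2|Z|^2).\tag{A.1}$$
Second, for $d\ge2$, a scalar $\beta$ and vectors $w,w'$,
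$$|\beta I+w{w'}^\top|\ge c\,(|\beta|+|w||w'|).\tag{A.2}$$
Indeed, the left side is at least $|\beta|$, by testing on a unit vector orthogonal to $w'$, and it is at least $|w||w'|-\sqrt d\,|\beta|$. Third, by Lévy's zero–one law, an event $\mathcal E\in\mathcal F_\infty$ is null if, almost surely on $\mathcal E$, $P(\mathcal E\mid\mathcal F_t)\le1-c$ for infinitely many $t$.

**Proof of Theorem 1.** Fix a nonaligned pair $(\theta^\circ,\Sigma^\circ)$ with $H^\circ\succ0$, $a^\circ\ne0$, $\Sigma^\circ\ne0$ and $\Sigma^\circ z^\circ=0$, where $z^\circ=(1,x^\circ)$ and $x^\circ=\varphi(\theta^\circ)$. Then $W^\circ\ne0$.

The matrix $M=WK$ is similar to $K^{1/2}WK^{1/2}$. Near the fixed pair, let $\mathsf P$ be the spectral projection of $M$ for the eigenvalues close to the nonzero eigenvalues of $M^\circ$. It is smooth in $(\theta,\Sigma)$, it commutes with $M$, and $|Mw|\ge c|w|$ on its range.

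We claim that on a small compact neighborhood $\mathcal N$ of the pair,
$$|s\mathsf P+yx^\top|\ge c\,(|s|+|y|)\qquad\text{for all }s\in\mathbb R,\ y\in\mathbb R^d.\tag{A.3}$$
By compactness of the unit sphere, it suffices to exclude $s\mathsf P^\circ+yx^{\circ\top}=0$ with $(s,y)\ne0$. Since $x^\circ\ne0$, this equation would force $\mathsf P^\circ$ to have rank one and kernel $(x^\circ)^\perp$. Then $W^\circ=ww^\top$ with $K^\circ w$ parallel to $x^\circ$, so $w$ is parallel to $a^\circ$. Together with $\Sigma^\circ z^\circ=0$, this is alignment, a contradiction.

Stop also on leaving $\mathcal N$. Put $y=\mathsf P\gamma$, viewed as a function of $(\theta,\Sigma)$ and cut off outside a neighborhood of $\mathcal N$. Since $|\gamma|\lesssim|g|$, equations (1) and (A.1) give
$$\delta y=G+O(|g|^2\langle Z\rangle^2),\qquad G=\mathsf PW D\varphi=\frac{M(s\mathsf P+yx^\top)Z}{\sqrt{1+s}} .$$
The vector $G$ is conditionally centered Gaussian, and $\varsigma=(E_t|G|^2)^{1/2}\ge c(s+|y|)$ by (A.3). Symmetry of $G$ gives the following discrete form of Tanaka's local-time term:
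$$E_t|y+G|\ge E_t\max\{|y|,|G|\}\ge|y|+E_t(|G|-C\varsigma)_+\ge|y|+c\varsigma .$$
The last step holds because some coordinate of $G$ has standard deviation at least $\varsigma/\sqrt d$. Hence
$$E_t|y_{t+1}|\ge|y_t|+cs_t-C|g_t|^2\qquad(t_0\le t<\tau).$$
As $y$ is bounded, summation yields $E\sum_{t_0\le t<\tau}s_t<\infty$. By (2), $\tau<\infty$ almost surely. The interiors of countably many neighborhoods $\mathcal N$ cover all such pairs. ∎

## Appendix B. Proof of the exclusion theorem

Throughout this appendix, $d\ge2$.

### B.1 Coordinates

Write $\Sigma=v(1,-h)(1,-h)^\top+\operatorname{diag}(0,N)$, with $(1,-h)$ a column vector. This defines $(v,h,N)$ continuously wherever $v>0$, and $N_t^{-1}$ is the lower-right block of $\Sigma_t^{-1}$. Put $k=Nx$, $b=x\cdot k$ and $\nu=\operatorname{tr}N$, and let $\sigma$ be the first coordinate of $g$. Block inversion gives
$$\sigma=\frac{v(1-h\cdot x)}{\sqrt{1+s}},\qquad \gamma=k-v(1-h\cdot x)h,\qquad s=b+v(1-h\cdot x)^2,$$
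$$\delta a=\sigma Z,\qquad\delta v=-\sigma^2,\qquad\delta N=-\frac{kk^\top}{1+b},\qquad\delta h=\frac{(1-h\cdot x)k}{1+b}.$$
With $\Pi=a\cdot\varphi$, define
$$X=a-\big\{\Pi+|\varphi|^2\operatorname{tr}(NK)\big\}h,\qquad u=\varphi^\top N\varphi+\tfrac12|\varphi|^2\operatorname{tr}\big((NK)^2\big).$$
At an aligned limit, $X_t\to0$ and $u_t\to0$.

Fix $v_*>0$ and $\kappa\in(0,1]$. We stop $\tau$ also at the first $t\ge t_0$ at which
$$v_t<v_*,\qquad h_t\cdot x_t<\tfrac12,\qquad \sum_{i=t_0}^t\sigma_i^2>\kappa,\qquad\text{or}\qquad|Z_t|>|g_{t-1}|^{-1/10}.$$
The last event has conditional probability $O(|g_{t-1}|^2)$, so it occurs finitely often. Constants may now depend on $v_*$, but not on $\kappa$. It suffices to show, for one $\kappa$ depending on $\mathcal C$ and $v_*$, that
$$\mathcal E=\{\tau=\infty,\ X_t\to0,\ u_t\to0\}$$
is null. Before $\tau$,
$$|g|\asymp|\sigma|+|k|,\quad b\lesssim|k|\lesssim\nu\lesssim\sqrt u,\quad|k|^2\le\nu b,\quad|\sigma|\lesssim|X|+\nu,\quad\sum_{i\ge t}|k_i|^2\lesssim\nu_t .\tag{B.1}$$
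The bound on $\sigma$ follows from $x\cdot X=\Pi(1-h\cdot x)+O(\nu)$. Put
$$e=|\sigma|+b+\nu|k|,\qquad\Gamma=\sigma I-2b\,hx^\top .$$
By (A.2), $|\Gamma|^2\ge c(\sigma^2+b^2)$.

**Lemma B.1 (Increments).** *Before $\tau$,*
$$\delta X=\Gamma Z+m+r+\Delta,\qquad\delta u=-b^2+m'+r',$$
*where $E_tm=0$, $E_tm'=0$, and*
$$|m|\lesssim\nu|g|\langle Z\rangle^2,\quad|r|\lesssim e|k|\langle Z\rangle^3,\quad|\Delta|\lesssim\sigma^2\langle Z\rangle^3,\quad|m'|\lesssim\nu e\langle Z\rangle^4,\quad|r'|\lesssim\nu e(e+|k|).$$

*Proof.* Write $\delta x=\varphi(\theta_{t+1})-x$. By (A.1) and (B.1), both $D\varphi$ and $\delta x$ equal $\xi Kk+O(e\langle Z\rangle^2)$, and the error in $D\varphi$ is $O(e|Z|)$. Since $\Pi/2$ is maximal profit,
$$\delta\Pi=\frac{2\xi s}{\sqrt{1+s}}+D\varphi^\top HD\varphi+O(|g|^3|Z|^3)=2b\xi+\xi^2k^\top Kk+O\big((\sigma^2+e|k|)\langle Z\rangle^3\big).$$
Updating first $N$ and then $\theta$, the increment of $|\varphi|^2\operatorname{tr}(NK)$ is the sum of three terms: $-|x|^2k^\top Kk/(1+b)$, a term linear in $Z$ of size $O(\nu|g||Z|)$, and a remainder $O(\nu|g|^2|Z|^2)$. The difference $(\xi^2-|x|^2)k^\top Kk$ is centered, and $|k|^2\lesssim\nu|g|$. Also $|\delta h|\lesssim|\sigma||k|$, and $h_{t+1}$ is $\mathcal F_t$-measurable. The product rule now gives the formula for $\delta X$, after the remainder is split in proportion to $\sigma^2$ and $e|k|$.

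For $u$, the increment of $\varphi^\top N\varphi$ is exactly
$$-\frac{b^2}{1+b}+\frac{2k\cdot\delta x}{1+b}+\delta x^\top N_{t+1}\delta x .$$
The first term is $-b^2+O(\nu b^2)$. The second has mean $O(|k||g|^2)$ and size $O(|k||g|\langle Z\rangle^2)$. The third has mean $|x|^2k^\top KNKk+O(\nu e(e+|k|))$ and size $O(\nu|g|^2\langle Z\rangle^4)$.

In the other part of $u$, updating $N$ contributes $-|x|^2k^\top KNKk+O(\nu b|k|^2+|k|^4)$. This cancels the leading mean above. Updating $\theta$ contributes a term of mean $O(\nu^2|g|^2)$ and size $O(\nu^2|g||Z|)$. The stated bounds follow from $|k|\lesssim\nu$ and $|k|^2\le\nu b$. ∎

### B.2 Bounds up to a hitting time

Let $T\ge t_0$ be a stopping time. We work conditionally on $\mathcal F_T$, on the event that $T<\tau$ and $\rho=\sqrt{u_T}$ is small. For $\ell\in[\rho,\rho^{1/4}]\cup\{\infty\}$, put
$$\tau(\ell)=\tau\wedge\inf\{t\ge T:|X_t|\ge\ell\},\qquad\bar\ell=\min\{\ell,1\}.$$
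Sums in the next lemma run over $T\le t<\tau(\ell)$, and the supremum is over partial sums.

**Lemma B.2.** *The following bounds hold:*
$$E\sum e^2\lesssim\bar\ell^2,\qquad E\sum b^2\lesssim\rho^2+\rho\bar\ell^2,$$
$$E\sup\Big|\sum m\Big|+E\sum|r|\lesssim\sqrt\rho\,\bar\ell,\qquad E\sum|r'|\lesssim\rho\bar\ell^2+\rho^{3/2}\bar\ell .$$

*Proof.* By (B.1), $\nu\lesssim\rho$ and $\sum|k|^2\lesssim\rho$. Hence $\sum e^2\lesssim1$, which is the first bound for $\ell=\infty$.

Let $\ell$ be finite, and assume $|X_T|<\ell$, since otherwise the sums are empty. Before $\tau(\ell)$ we have $e\lesssim\ell$. Lemma B.1 gives
$$|\delta X|\lesssim e\langle Z\rangle^3,\qquad E_t|\delta X|^2\ge ce^2-C\nu^2|k|^2,\qquad|X\cdot E_t\delta X|\lesssim\ell(e|k|+\sigma^2).$$
For small $\rho$, it follows that $E_t\,\delta|X|^2\ge ce^2-C\ell^2|k|^2$. Therefore
$$E\sum e^2\lesssim\ell^2+E\sup|\delta X|^2 .$$
For every $L>0$,
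$$E\sup|\delta X|^2\le L\ell^2+\frac{E\sum|\delta X|^4}{L\ell^2}\le L\ell^2+\frac CL\,E\sum e^2 .$$
A large $L$ gives the first bound.

The Cauchy–Schwarz inequality yields $E\sum e|k|\lesssim\sqrt\rho\,\bar\ell$, and hence the bounds on $r$ and $r'$. Doob's inequality gives $E\sup|\sum m|\lesssim\rho(\bar\ell^2+\rho)^{1/2}\lesssim\sqrt\rho\,\bar\ell$. Finally, $u\ge0$ implies $E\sum b^2\le\rho^2+E\sum|r'|$. ∎

### B.3 Outgrowing the remaining noise

Start at a date $T_0\in[t_0,\tau)$ with $u_{T_0}$ small, and fix $\omega\in(0,1/10)$. Put $\rho_j=\sqrt{u_{T_j}}$, and let $T_{j+1}$ be the first later date with $u_t\le\rho_j^2/4$. Epoch $j$ *continues* if $T_{j+1}<\tau(\rho_j^{1-\omega})$, where the hitting time is counted from $T_j$. We stop the construction at the first epoch that does not continue.

**Lemma B.3.** *There is an $\omega$, independent of $\kappa$, such that for all sufficiently small $\rho_0$, almost surely some epoch does not continue.*

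*Proof.* Consider one epoch, with $T=T_j$, $\rho=\rho_j$, $\ell=\rho^{1-\omega}$ and $S=T_{j+1}\wedge\tau(\ell)$. Values at $S=\infty$ are limits, and $o(1)$ refers to $\rho\to0$.

*Step 1: the next scale.* Suppose that the epoch continues. In its last step,
$$|\delta\theta|\le|g|^{9/10}\lesssim\rho^{0.81},\qquad N_{t+1}\succeq N_t/(1+b_t).$$
The second part of $u$ therefore falls by at most a factor $1-o(1)$. Also $\sqrt{b_{t+1}}\ge(1-o(1))\sqrt{b_t}-C\sqrt\rho\,|\delta\theta|$. Hence
$$\rho/3\le\rho_{j+1}\le\rho/2 .\tag{B.2}$$

*Step 2: an approximate submartingale.* Enlarge the probability space so that the $Z_t$ are the unit-time increments of a Brownian motion. Let $M$ be the resulting continuous interpolation of $X_T+\sum\Gamma Z$ on $[T,S]$. Lemma B.2 gives
$$E|X_S-M_S|\lesssim\ell^2+\sqrt\rho\,\ell=o(\rho),\qquad E\sum b^2\lesssim\rho^2 .$$

For a constant $A\ge1$, let $G(w)=\log(A+\langle w\rangle)$. Write $R=\langle w\rangle$ and $n=w/R$, and let $n^\perp$ be a unit vector orthogonal to $w$. Then
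$$\operatorname{tr}(\Gamma\Gamma^\top\nabla^2G)\ge\frac{|\Gamma^\top n^\perp|^2}{R(A+R)}-\frac{|\Gamma^\top n|^2}{(A+R)^2}\ge-\frac{Cb^2}{A^2}.$$
The last step uses $|\Gamma^\top n|\le|\Gamma^\top n^\perp|+Cb$ and $(p+q)^2\le(A+R)(p^2/R+q^2/A)$. By Itô's formula, each of $G(M/\rho)$ and $G(2M/\rho)$ loses at most $C/A^2$ in expectation between any two ordered stopping times in $[T,S]$.

*Step 3: a continuing epoch moves $M$.* Let $S'$ be the smaller of $S$ and the first $t$ with $\sum_{i=T}^t(\sigma_i^2+b_i^2)>c_1\rho^2$. Over $T\le t<S'$,
$$\sum b^2\le c_1\rho^2,\qquad E\Big(\sum m'\Big)^2\lesssim c_1\rho^4+\rho^5,\qquad E\sum|r'|=o(\rho^2).$$
For small $c_1$, therefore, $u_{S'}>\rho^2/4$ with probability at least $3/4$. If this happens and the epoch continues, then $S'<S$, so $M$ has quadratic variation at least $cc_1\rho^2$.

The expected quadratic variation of $M$ before $|M|$ reaches $c_0\rho$ is at most $c_0^2\rho^2$. Let $\mathcal H=\{\sup_{[T,S]}|M|\ge c_0\rho\}$. For small $c_0$, Markov's inequality gives
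$$P(\mathcal H)+P(\text{the epoch does not continue})\ge\tfrac12 .\tag{B.3}$$

*Step 4: drift.* We have $G(2w)\ge G(w)$ for all $w$, and $G(2w)\ge G(w)+c/A$ when $|w|\ge c_0$. Apply Step 2 to $G(M/\rho)$ until $|M|$ reaches $c_0\rho$ or time $S$ arrives, and to $G(2M/\rho)$ afterwards. Since $G$ is Lipschitz,
$$EG(2X_S/\rho)\ge G(X_T/\rho)+\frac cA P(\mathcal H)-\frac C{A^2}-o(1).\tag{B.4}$$

We may assume $|X_{T_0}|<\rho_0^{1-\omega}$, since otherwise epoch $0$ does not continue. By (B.2), $|X_{T_j}|\le3\rho_j^{1-\omega}$ at the start of every epoch. Define
$$V_j=3\omega\log(1/\rho_j)-G(X_{T_j}/\rho_j)\ge0$$
if all earlier epochs continued, and $V_j=0$ otherwise.

Put $Y=3\omega\log(1/\rho)-G(2X_S/\rho)$. If the epoch continues, (B.2) gives $V_{j+1}\le Y+4\omega$. Otherwise $V_{j+1}=0\le Y-1+(1-Y)_+$. Lemma B.2 gives $E|X_S|\lesssim\ell$, and so $E(1-Y)_+\lesssim A\rho^{2\omega}$. Combining these bounds with (B.3) and (B.4),
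$$E[V_{j+1}\mid\mathcal F_{T_j}]\le V_j-\frac c{A}+\frac C{A^2}+4\omega+o(1).$$
Choose $A$ large, then $\omega$ small, then $\rho_0$ small. The nonnegative process $V_j$ then falls in expectation by a fixed amount in every epoch. The number of epochs is therefore almost surely finite. ∎

### B.4 Avoiding the origin

**Lemma B.4.** *Let $Y_{t+1}=Y_t+\sigma_tZ_{t+1}+\Delta_{t+1}$ be an adapted process in $\mathbb R^d$, run up to a possibly infinite stopping time $S$. Suppose that $\sigma_t$ is $\mathcal F_t$-measurable, $\sum_{t<S}\sigma_t^2\le\kappa\le1$ and $|\Delta_{t+1}|\le C_0\sigma_t^2\langle Z_{t+1}\rangle^3$. If $0<\epsilon<1/3$ and $\epsilon^{1-\beta}\le|Y_0|\le C_0$, then*
$$P(|Y_S|>2\epsilon)\ge\beta-C\kappa-\frac{C}{\log(1/\epsilon)},$$
*where $C$ depends only on $C_0$ and $d$.*

*Proof.* For $\sigma\neq0$ and $w=y+\sigma Z$,
$$E\frac{\langle Z\rangle^3}{|w|}\lesssim\frac1{|y|+|\sigma|},\qquad P\big(|w|<2C_0\sigma^2\langle Z\rangle^3\big)\lesssim\sigma^2,\qquad E|w|\ge|y|+\frac{c\sigma^2}{|y|+|\sigma|}.$$
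The first bound holds because $1/|w|$ is locally integrable when $d\ge2$. For the second, split according to $i\le|Z|<i+1$. On that shell, $Z$ must lie in a ball of radius $O(|\sigma|(1+i)^3)$, which has probability $O(\sigma^2(1+i)^6e^{-i^2/4})$. The third follows from Jensen's inequality in the coordinate of $Z$ parallel to $y$.

The process $Y$ converges in $L^1$, and $E|Y_S|\lesssim1$. The third bound therefore implies
$$E\sum_{t<S}\frac{\sigma_t^2}{|Y_t|+|\sigma_t|}\lesssim1 .$$

The function $f(y)=\log(1+|y|/\epsilon)$ is subharmonic, so $Ef(w)\ge f(y)$. Moreover, $f(w)-f(w+\Delta)$ is at most $2|\Delta|/|w|$ when $|w|\ge2|\Delta|$, and it is always at most $\log(1/\epsilon)+|\Delta|$. Hence
$$E_tf(Y_{t+1})\ge f(Y_t)-\frac{C\sigma_t^2}{|Y_t|+|\sigma_t|}-C\sigma_t^2\log(1/\epsilon).$$
Summing gives $Ef(Y_S)\ge(\beta-C\kappa)\log(1/\epsilon)-C$. The claim follows from
$$f(y)\le\log3+|y|+\log(1/\epsilon)\mathbf 1\{|y|>2\epsilon\}.\qquad∎$$

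**Proof of Theorem 2.** Condition on $\mathcal F_{T_0}$, and let $J$ be the first epoch that does not continue. With $\rho=\rho_J$, put
$$(\ell_1,\ell_2,\ell_3,\ell_4)=(\rho^{1-\omega},\rho^{1/2},\rho^{1/4},\infty),\qquad(\epsilon_1,\epsilon_2,\epsilon_3)=(\rho^{1-\omega/2},\rho^{2/3},\rho^{1/3}).$$
Let $S_i=\tau(\ell_i)$, counted from $T_J$. These are stopping times, because $J$ is known by date $S_1$. On $\mathcal E$ we have $S_1\le T_{J+1}<\infty$ and $S_4=\infty$.

Let $\Xi_t$ be the sum of the terms $-2b\xi h+m+r$ of Lemma B.1, taken from $T_J$ to $t$. For a fixed epoch $j$ in place of $J$, Lemma B.2 bounds the expected supremum of $|\Xi|$ up to $\tau(\ell)$ by $C(\rho_j+\sqrt{\rho_j}\,\bar\ell)$. For $\ell=\ell_2,\ell_3,\ell_4$, this is of order $\rho_j$, $\rho_j^{3/4}$ and $\rho_j^{1/2}$. Apply Markov's inequality and sum over $j$, using $\rho_j\le2^{-j}\rho_0$. Outside an event of probability $O(\rho_0^{\omega/2})$,
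$$\sup_{T_J\le t\le S_{i+1}}|\Xi_t|\le\epsilon_i/2\qquad(i=1,2,3).\tag{B.5}$$

On $\{S_i<\tau\}$, apply Lemma B.4 to $Y_t=X_t-\Xi_t+\Xi_{S_i}$ from $S_i$ to $S_{i+1}$, with $\epsilon=\epsilon_i$ and $\beta=\omega/2$. For small $\kappa$ and $\rho_0$, it gives $|Y_{S_{i+1}}|>2\epsilon_i$ with conditional probability at least $c_2=\omega/4$. That event is incompatible with the joint occurrence of (B.5), $S_{i+1}=\infty$ and $X_t\to0$.

Put $p_i=P(\mathcal E\cap\{S_i=\infty\}\mid\mathcal F_{T_0})$. Since $P(S_i<\tau\mid\mathcal F_{T_0})\le1-p_i$,
$$p_{i+1}\le p_i+(1-c_2)(1-p_i)+O(\rho_0^{\omega/2}).$$
As $p_1=0$, we obtain $P(\mathcal E\mid\mathcal F_{T_0})=p_4\le1-c_2^3/2$ for small $\rho_0$. On $\mathcal E$, every sufficiently late date can serve as $T_0$. Lévy's law gives $P(\mathcal E)=0$. ∎

## Appendix C. Proof of the slow-learning theorem

We return to the stopping time $\tau$ defined at the start of Appendix A. Put $\lambda_t=\|\Sigma_t\|$, so that $|g|^2\le\lambda s$ and $s\lesssim\lambda$.

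We split each step in two. First $\Sigma_t$ is replaced by $\Sigma_{t+1}$, which divides $\Sigma z$ and $s$ by $1+s$. Then $\theta$ is updated. Primes denote values after the first half.

**Lemma C.1.** *Almost surely on $\mathcal G$, $\liminf_t s_t/\lambda_t^2<\infty$.*

*Proof.* The second half of a step adds $2\gamma'\cdot\delta x+\delta x^\top W'\delta x$ to $s$. By (A.1),
$$s_{t+1}=\frac{s_t}{1+s_t}(1+\zeta_{t+1}),\qquad|E_t\zeta_{t+1}|\lesssim\lambda_t^2,\qquad|\zeta_{t+1}|\lesssim\lambda_t\langle Z\rangle^2 .$$
The martingale strong law gives $\sum_{t_0\le i<t}\zeta_{i+1}=O(1+\sum_{i<t}\lambda_i^2)$ almost surely on $\{\tau=\infty\}$.

Suppose that $\lambda_t^2/s_t\to0$. This sum is then $o(L_t)$, so $\log(1/s_t)\ge(1-o(1))L_t$. On the other hand, $\det\Sigma_t\le s_t\lambda_t^d\le s_t^{1+d/2}$ for large $t$, so $L_t\ge(1+d/2)\log(1/s_t)-C$. These inequalities contradict $L_t\to\infty$. ∎

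**Lemma C.2 (Temporary trapping).** *Fix $Q<\infty$ and $p>2$. There is $c>0$ with the following property. If $t_0\le T<\tau$, $\lambda=\lambda_T$ is small enough and $s_T\le Q\lambda^2$, then, with $n=\lceil\lambda^{-p}\rceil$,*
$$P(\tau\le T+n\ \text{ or }\ \lambda_{T+n}\ge c\lambda\mid\mathcal F_T)\ge c .$$

*Proof.* Choose $\alpha\in(0,1)$ with $p(1-\alpha)<1/4$. Then choose a small $w>0$ with
$$(2-\alpha)(1-2w)^2>(1+w)^2.\tag{C.1}$$
Constants may depend on $Q$, $p$, $\alpha$ and $w$.

*Step 1: a spectral cluster.* Let $A(\theta,\Sigma)=K^{1/2}WK^{1/2}$, and let $\Lambda$ be its largest eigenvalue at date $T$. Since $\sqrt\lambda\le\sqrt{s_T}+C\|W_T\|^{1/2}$, we have $\Lambda\asymp\lambda$. By pigeonhole, there is an $r$ such that the top $r$ eigenvalues are at least $(1-w)\Lambda$ and exceed the others by at least $w\Lambda/d$.

Put $\eta=w/(4d)$ and $\bar A_t=A(\theta_T,\Sigma_t)$. Every eigenvalue of $\bar A_t$ is nonincreasing in $t$. Let $S$ be the first date at which one of the following occurs:

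- $t=T+n$ or $t=\tau$;
- $|\theta_t-\theta_T|>\lambda^{1/4}$;
- the sum of the top $r$ eigenvalues of $\bar A_t$ has fallen by more than $\eta\Lambda$.

Let $t<S$, $\Sigma\in\{\Sigma_t,\Sigma_{t+1}\}$, and let $\theta$ lie in a fixed small ball about $\theta_T$. The top $r$ eigenvalues of $A$ then lie in $[(1-2w)\Lambda,(1+w)\Lambda]$ and exceed the others by at least $\eta\Lambda$. Their spectral projection $\mathsf P$ depends only on $K$ and $W/\lambda$, so its first two derivatives in $\theta$ are bounded uniformly in $\lambda$. Cut it off outside the ball, and put
$$y=\mathsf PK^{1/2}\gamma,\qquad U=(y,s),\qquad f=|U|^\alpha .$$

*Step 2: one period.* In the first half of a step, $A'-A=-K^{1/2}\gamma\gamma^\top K^{1/2}/(1+s)$. The $\sin\theta$ theorem of Davis and Kahan (1970) bounds $\|\mathsf P'-\mathsf P\|$ by $\|(A'-A)\mathsf P\|$ divided by the gap between the top $r$ eigenvalues of $A$ and the remaining eigenvalues of $A'$. This ratio is $O(|\gamma||y|/\lambda)$. Thus
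$$f'\le f\,(1+C|g|^2/\lambda).$$
By (2), the product of these factors over $t\geq T$ is bounded.

In the second half, the second derivatives of $U$ in $\theta$ are $O(\lambda)$. Hence (A.1) and $|g|^2\le\lambda s$ give
$$U_{t+1}-U'=(\xi A'y',0)+\mathcal L Z+O(\lambda^2s|Z|^2),$$
where $\mathcal L$ is an $\mathcal F_t$-measurable matrix with $|\mathcal L|\lesssim\lambda s$.

Fix a large constant $D$. Let $\tilde P$ be the law under which $Z_{t+1}$ has conditional mean $-D_t\lambda x_t$ and identity covariance. Here $D_t=D$ for the first $\lfloor\lambda^{-2}\rfloor$ steps from $T$ that precede $S$, and $D_t=0$ otherwise.

For $U\neq0$ and every vector $\chi$,
$$\frac{|U+\chi|^\alpha}{|U|^\alpha}=1+\alpha\frac{U\cdot\chi}{|U|^2}+\frac\alpha2\Big(\frac{|\chi|^2}{|U|^2}-(2-\alpha)\frac{(U\cdot\chi)^2}{|U|^4}\Big)+O\Big(\frac{|\chi|^3}{|U|^3}\Big).$$
Apply this at $U'$, using $s\lesssim|U'|$ and $|y'|^2=|U'|^2-O(s^2)$, and take expectations under $\tilde P$. Up to errors $O_D(\lambda^2s/|U'|+\lambda^3)$, the linear term is at most $-cD_t\lambda^2$, and the quadratic term is at most $-c\lambda^2$ by (C.1). For small $\lambda$, therefore,
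$$\tilde E_tf_{t+1}\le\{1-c(1+D_t)\lambda^2\}f'+C_D\lambda^2s_t^\alpha .\tag{C.2}$$

*Step 3: summation.* The determinant identity in (2) gives $\sum_{T\le t<T+n}s_t\lesssim\log(1/\lambda)$. Put $\Phi=\lambda^{3\alpha/2}$. By Hölder's inequality,
$$\lambda^2\sum_{T\le t<T+n}s_t^\alpha\lesssim\lambda^2n^{1-\alpha}\log(1/\lambda)=o(\Phi).$$
Also $f_T\lesssim\Phi$, because $|y_T|^2\lesssim\lambda s_T\le Q\lambda^3$.

Divide $f$ by the bounded product from Step 2, and sum (C.2) separately over the tilted and the untilted steps. The tilted steps reduce the expected initial contribution by a factor $e^{-cD}$. Together with the supermartingale maximal inequality, this gives
$$\tilde P\Big(\max_{T\le t<S}f_t>C\Phi\Big)\le\frac14,\qquad\tilde E\sum_{T\le t<S}f_t\le\frac{C\Phi}{D\lambda^2}.$$
Here $C$ does not depend on $D$ once $\lambda$ is small. With $\tilde P$-probability at least $1/2$, therefore,
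$$\sum_{T\le t<S}|y_t|^2\le(\max f)^{(2-\alpha)/\alpha}\sum f\le C\lambda/D .$$

Let $\bar{\mathsf P}_t$ be the top-$r$ projection of $\bar A_t$. In step $t$, the sum of the top $r$ eigenvalues of $\bar A$ falls by at most
$$|\bar{\mathsf P}_tK_T^{1/2}\gamma_t|^2\le2|y_t|^2+C\lambda^{1/2}|g_t|^2 .$$
On the event just obtained, the total fall by date $S$ is at most $C\lambda/D+C\lambda^{3/2}$. For large $D$ and small $\lambda$, this is less than $\eta\Lambda$.

Since $E(d\tilde P/dP)^2\le e^{CD^2}$, this event has $P$-probability at least $e^{-CD^2}/4$. By Doob's inequality, $\sup_{t\ge T}|\theta_t-\theta_T|$ exceeds $\lambda^{1/4}$ with probability $O(\sqrt\lambda)$. On what remains of the event, either $S=\tau$, or $S=T+n$ and $\|\bar A_{T+n}\|\ge(1-\eta)\Lambda$. ∎

**Proof of Theorem 4.** Fix $\varepsilon\in(0,1)$ and $Q$, and consider
$$\mathcal E'=\{\tau=\infty,\ \ s_t\le Q\lambda_t^2\text{ infinitely often},\ \ \lambda_t\le t^{-\varepsilon}\text{ for all }t\ge t_0\}.$$
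Apply Lemma C.2 with $p=2/\varepsilon$ at a late date $T$ with $s_T\le Q\lambda_T^2$. Either outcome in the lemma excludes $\mathcal E'$, since $c\lambda_T\ge c(T+n)^{-\varepsilon/2}>(T+n)^{-\varepsilon}$. By Lévy's law, $\mathcal E'$ is null. By Lemma C.1, $\lambda_t>t^{-\varepsilon}$ infinitely often, almost surely on $\mathcal G$. As $\varepsilon$ is arbitrary, the first assertion follows.

For regret, let $\bar x_T$ be the average of the first $T$ prices, and put $\bar z_T=(1,\bar x_T)$. On $\mathcal G$, Theorem 3 gives $\bar x_T\to\varphi(\vartheta)\in\mathcal X\setminus\{0\}$. Convexity of the loss gives
$$R_T\ge c(\vartheta)\,T\,|F(\bar x_T)|^2,$$
where $c(\vartheta)>0$ and $F$ is the true profit gradient of Section 2.3.

Given $\mathcal F_T$, the vector $F(\bar x_T)$ is Gaussian. Let $\psi=(\psi_0,\psi_1)$ be a top eigenvector of $\Sigma_T$ with $|\psi|^2=\lambda_T$. It contributes to $F(\bar x_T)$ the independent component
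$$\{(\psi\cdot\bar z_T)I+\psi_1\bar x_T^\top\}Z,$$
with $Z$ standard normal. By (A.2), some coordinate of $F(\bar x_T)$ therefore has conditional standard deviation at least $c\sqrt{\lambda_T}\min\{1,|\bar x_T|\}$.

Fix $\eta\in(0,1)$, and let $T_j$ be the first $T\ge2^j$ with $\lambda_T>T^{-\varepsilon}$ and $|\bar x_T|\ge\eta$. Then
$$P\big(T_j<\infty,\ |F(\bar x_{T_j})|\le T_j^{-\varepsilon}\big)\lesssim2^{-j\varepsilon/2}/\eta .$$
Almost surely on $\mathcal G$, all the $T_j$ are finite for some rational $\eta$. By the Borel–Cantelli lemma, $R_T\ge c(\vartheta)T^{1-2\varepsilon}$ infinitely often. As $\varepsilon$ is arbitrary, the second assertion follows. ∎

## Appendix D. Proofs for greedy pricing

**Proof of Theorem 3.** Theorems 1 and 2 give $\Sigma_\infty=0$ almost surely on $\mathcal G$, so $\theta_\infty=\vartheta$. Then $x_t\to\varphi(\vartheta)\in\mathcal X$. The loss per period tends to zero, and hence $R_T=o(T)$. The statement at fixed $\vartheta$ follows from Fubini's theorem. ∎

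**Proof of Corollary 5.** The regular parameters form an open set. If $\theta_\infty$ is regular, the myopic price equals $\varphi(\theta_t)$ for all large $t$, so $\mathcal G$ occurs and Theorem 3 applies. By Jensen's inequality,
$$E\exp\frac{|\theta_\infty-\theta_0|^2}{4\|\Sigma_0\|}\le E\exp\frac{|\vartheta-\theta_0|^2}{4\|\Sigma_0\|}\le2^{d(d+1)/2}.$$
Markov's inequality gives the stated bound. ∎

**Proof of Corollary 6.** Suppose that test prices are used infinitely often. Each of them is then used infinitely often, so $\Sigma_t\to0$ and almost surely $\theta_t\to\vartheta$. If $\vartheta\in\operatorname{int}\Theta$, the estimates eventually remain in $\Theta$, a contradiction. Hence $\theta_t\in\Theta$ and $x_t=\varphi(\theta_t)$ for all large $t$. Since $\Theta$ is closed, $\theta_\infty\in\Theta$, and $\mathcal G$ occurs. Theorems 3 and 4 and Fubini's theorem complete the proof. ∎
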